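# Linearizing formal plethories through their functors of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primitives and indecomposables turn a formal algebra scheme over a graded Prüfer ring into formal bimodules. Bauer's linearization theorem asserts that both functors are bilax monoidal. I give a short proof based on the multiplication of the algebra scheme and on left exactness. For primitives, the theorem is obtained as stated. For indecomposables, the printed statement needs two corrections, concerning the unit and torsion. I prove the corrected statement and show that neither correction can be avoided.

## 1. Introduction

Let $k\neq0$ be a graded *Prüfer ring*: a graded commutative ring over which every submodule of a flat module is flat. A plethory over $k$ encodes a system of nonlinear operations on $k$-algebras [TW, BW]. To describe unstable cohomology operations, Bauer [Ba] introduced formal plethories, together with two linear approximations to them. The purpose of this paper is to give a direct proof of his theorem on these approximations.

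**Definition 1.1.** Let $\mathcal C$ be the category $\mathrm{Mod}_k$ of graded modules or the category $\mathrm{Alg}_k$ of graded commutative algebras. An endofunctor $X$ of $\mathcal C$ is *formal* if each homogeneous component is a small filtered colimit
$$X_q=\operatorname{colim}_i\mathcal C(O_i,-).$$
It is *flat* if the $O_i$ can be chosen flat. Formal endofunctors of $\mathrm{Alg}_k$ are *formal algebra schemes*, and those of $\mathrm{Mod}_k$ are *formal bimodules*. Write $\mathbf A$ for the category of flat formal algebra schemes, $\overline{\mathbf M}$ for that of formal bimodules, and $\mathbf M\subseteq\overline{\mathbf M}$ for the flat ones.

Both $\mathbf A$ and $\mathbf M$ have a composition product $(\circ,J)$ and a tensor product $(\otimes,I)$, recalled in Section 2. In $\mathbf A$ the tensor product is the coproduct. A *formal plethory* is a $\circ$-comonoid in $\mathbf A$.

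For $A\in\mathbf A$, the primitives and the indecomposables of the pro-algebras $\{O_i\}$ represent formal bimodules $\mathcal PA$ and $\overline{\mathcal Q}A$. The first is flat. The second need not be, and over a domain Bauer divides by torsion to obtain $\mathcal QA\in\mathbf M$. His theorem [Ba, Thm. 1.12] states that $\mathcal P$ and $\mathcal Q$ are bilax monoidal. Call a functor $L$ *nonunital bilax* if it has the same structure and axioms, except for the map $I\to L(I)$ and the axioms in which that map occurs.

**Theorem 1.2.** *Let $k$ be a graded Prüfer ring.*

1. *The functor $\mathcal P\colon\mathbf A\to\mathbf M$ is bilax monoidal.*
2. *The functor $\overline{\mathcal Q}\colon\mathbf A\to\overline{\mathbf M}$ is nonunital bilax.*
3. *Suppose that $k$ is a domain in which*

   $(*)$ *every nonzero homogeneous element divides a nonzero element of the prime ring $\mathbf Z\cdot1$.*

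   *Then $\mathcal Q\colon\mathbf A\to\mathbf M$ is nonunital bilax and strong monoidal for $\circ$, and $I\oplus\mathcal Q$ is bilax monoidal.*

Condition $(*)$ holds for graded fields and for $\mathbf Z$, $\mathbf Z[u^{\pm1}]$ and $\mathbf Z_{(p)}[v^{\pm1}]$. It therefore covers complex $K$-theory and the ordinary and integral Morava $K$-theories. It fails for $\mathbf Q[t]$.

For indecomposables, Theorem 1.2 says less than the printed statement. The next result shows that the omitted assertions are false.

**Theorem 1.3.**

1. *Neither $\mathcal Q$ nor $\overline{\mathcal Q}$ has a unital lax monoidal structure for $\otimes$.*
2. *If $k$ is a Prüfer domain violating $(*)$, then $\mathcal Q$ has no oplax monoidal structure for $\circ$.*

Bauer himself computes that the indecomposables of $I$ vanish, and takes the unit map to be zero [Ba, §9.1]. His construction is thus already a nonunital one.

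The linearizations go back to Borger and Wieland [BW, §§8–11], who treat ordinary plethories under flatness or splitting hypotheses. Topologized plethories are studied in [SW, MW]. The only proof of the formal theorem that I know of is the one in [Ba]. It constructs free formal module schemes from cofree Hopf algebras, proves monadicity, and builds tensor products and enrichments for module schemes. It then studies two adjunctions and transports bilax structures across them.

The proof below uses no module schemes. Since the tensor product in $\mathbf A$ is a coproduct, it suffices to put a multiplication on each of $\mathcal PA$ and $\overline{\mathcal Q}A$, and to check that the comparison map for composites preserves it. Both multiplications come directly from that of $A$, and each check is one calculation. No coproduct of two algebra schemes is ever computed.

Several ingredients are borrowed. The universal properties of primitives and indecomposables, and the chain rule for the latter, appear in [Ba, §9] and are reproved here. The tensor product is a left exact form of Day convolution [D1, D2]; for its interplay with composition, see [GL, §8]. Lemma 3.2 elaborates the folklore correspondence between lax monoidal functors on a cocartesian category and functors to monoids. The multiplication on $\overline{\mathcal Q}A$ imitates the construction of the Lie bracket from two copies of the dual numbers [DG, II, §4].

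### 1.1. Outline of the paper

Section 2 describes the two products, and Section 3 gives the criterion for a functor to be bilax. Section 4 proves parts (1) and (2) of Theorem 1.2. Section 5 proves part (3) and Theorem 1.3. To keep the paper independent of the results of [Ba], Appendix A constructs the products.

## List of notations

- $XY$, $X\circ Y$: the composite of two functors and its flat version, Prop. 2.4
- $c$, $a$: the comparison $X\circ Y\to XY$ and the associator, (2.5)
- $b\bullet b'$: the composite of two pairings, Def. 2.2
- $\phi,\phi_0,\psi,\psi_0$: the maps of a bilax structure, Def. 3.1
- $TA$, $f^A$: the tangent functor of $A$ and its maps to $A$, §4.1
- $\eta$: the universal linear map from $A$ to $\mathcal PA$, Lemma 4.5

## 2. Flat formal functors and their products

This section expresses the structure of $\mathbf A$ and $\mathbf M$ in terms of values of functors. Maps have degree zero, and $\otimes$ means $\otimes_k$, with the Koszul sign rule. As in [Ba, §4], free algebras on odd generators are exterior, so the identity functor $J$ is flat in both categories. Formal functors are *left exact*, that is, they preserve finite limits. Left exact functors on modules are additive.

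**Lemma 2.1.** *Let $X_1,\dots,X_n$ be flat formal functors, each on modules or on algebras. A natural linear map from $X_1(R_1)\otimes\dots\otimes X_n(R_n)$ to any module-valued functor of the $R_j$, given for flat $R_j$, extends uniquely to all $R_j$. The same holds for natural algebra maps out of an object of $\mathbf A$.*

*Proof.* By Yoneda, the maps from $\operatorname{colim}\mathcal C(O_i,-)$ to a set-valued functor $Y$ form the set $\lim Y(O_i)$. For flat $O_i$ this is unchanged by restriction to flat objects. The same applies to finite products of such functors, in equal or different variables, because finite coproducts of flat objects are flat. Multilinearity and preservation of algebra operations are equations between maps out of such products, so they also extend. ∎

**Definition 2.2.** A *pairing* $b\colon(F_1,\dots,F_n)\to H$ of endofunctors of $\mathrm{Mod}_k$ is a natural linear map
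$$F_1M_1\otimes\dots\otimes F_nM_n\to H(M_1\otimes\dots\otimes M_n).$$
For $n=1$ this is a natural transformation, and for $n=0$ it is a map $k\to H(k)$. Write $b(f_1,\dots,f_n)$ for the substitution of pairings $f_j$ into $b$. Given also $b'\colon(G_1,\dots,G_n)\to K$, put
$$b\bullet b'=H(b')\,b\colon(F_1G_1,\dots,F_nG_n)\to HK.$$

The operation $\bullet$ is associative, and naturality of $b$ gives
$$(b\bullet b')(f_1\bullet g_1,\dots,f_n\bullet g_n)=b(f_1,\dots,f_n)\bullet b'(g_1,\dots,g_n).\tag{2.3}$$
We also use $\bullet$ for horizontal composition of transformations of functors on algebras.

A *semigroup* is a functor $F$ with an associative pairing $m\colon(F,F)\to F$. A *monoid* has in addition a unit $e\colon()\to F$. The composite of two monoids is a monoid under $m\bullet m$ and $e\bullet e$, and likewise for semigroups. The identity maps of $M\otimes N$ and of $k$ make $J$ a monoid $(J,\mu_J,\iota_J)$.

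The following is proved in Appendix A.

**Proposition 2.4.**

1. *For formal functors $X,Y$ there is a flat formal functor $X\circ Y$ with a map $c\colon X\circ Y\to XY$ that is invertible on flat objects.*
2. *The category $\mathbf A$ has finite coproducts.*
3. *For $n\ge0$ and $F_1,\dots,F_n\in\mathbf M$, there is a pairing to an object $F_1\otimes\dots\otimes F_n\in\mathbf M$ that is universal among pairings to left exact functors. This makes $\mathbf M$ symmetric monoidal.*

By Lemma 2.1, $X\circ Y$ is unique and functorial. For flat $X$ we identify $J\circ X=X=X\circ J$. Since $X\circ(Y\circ Z)$ agrees with $XYZ$ on flat objects, there is a unique associator $a\colon(X\circ Y)\circ Z\to X\circ(Y\circ Z)$ with
$$(1\bullet c)\,c\,a=(c\bullet1)\,c.\tag{2.5}$$

The remaining structure maps of a 2-monoidal category [AM, Ch. 6] are
$$\zeta\colon(X\circ Y)\otimes(X'\circ Y')\to(X\otimes X')\circ(Y\otimes Y'),$$
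$$\Delta_I\colon I\to I\circ I,\qquad\mu_J\colon J\otimes J\to J,\qquad\iota_J\colon I\to J.$$
In $\mathbf M$, the maps $\zeta$ and $\Delta_I$ classify the $\bullet$-composites of the universal pairings with $n=2$ and $n=0$, and $\mu_J,\iota_J$ were given above. In $\mathbf A$, write $\sqcup$ for $\otimes$ and $i_1,i_2$ for the inclusions. There $\zeta$ has components $i_1\circ i_1$ and $i_2\circ i_2$, the map $\mu_J$ is the fold map, and $I$ is initial.

**Remark 2.6.** These are the structures of [Ba, §§5, 8.2]. The composition product there is a flat formal functor computing the composite on flat arguments. The tensor product there equalizes the two $k$-actions on the tensor product of the representing pro-modules, which by Yoneda says that it represents pairings. The interchange map is induced by tensoring homomorphisms, which on points is $\bullet$.

**Remark 2.7.** We never invert $a$, and in general it is not invertible. For $k=\mathbf Q[t]$, take
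$$F=\operatorname{Hom}(k[t^{-1}],-),\qquad G(M)=\bigoplus\nolimits_{n\ge0}M,\qquad H(M)=(k[t^{-1}]/k)\otimes_{\mathbf Q}M,$$
with $k$ acting on the first factor of $H(M)$. Evaluation on torsion-free modules shows that $F\circ G=\bigoplus_nF$. At the module $k$, the image of $a$ then misses $x\mapsto(t^nx\otimes1)_n$. The axioms below use $a$ only in the direction (2.5), and are the usual ones whenever it is invertible.

## 3. Bilax functors on formal algebra schemes

We now write the axioms of a bilax functor as identities between pairings, and reduce them to a statement about monoids.

**Definition 3.1.** A *bilax structure* on $L\colon\mathbf A\to\overline{\mathbf M}$ consists of natural pairings and maps
$$\phi\colon(LA,LB)\to L(A\sqcup B),\qquad\phi_0\colon()\to LI,$$
$$\psi\colon L(A\circ B)\to LA\,LB,\qquad\psi_0\colon LJ\to J,$$
subject to the following axioms, in which the canonical isomorphisms between coproducts are suppressed.

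- **(B1)** $\phi(\phi,1)=\phi(1,\phi)$.
- **(B2)** $(\psi\bullet1)\psi=(1\bullet\psi)\psi L(a)$ and $(\psi_0\bullet1)\psi=1=(1\bullet\psi_0)\psi$.
- **(B3)** $\psi L(\zeta)\phi=(\phi\bullet\phi)(\psi,\psi)$ and $\psi_0L(\mu_J)\phi=\mu_J(\psi_0,\psi_0)$.
- **(B4)** $\phi(\phi_0,1)=1=\phi(1,\phi_0)$, $\ \psi L(\Delta_I)\phi_0=\phi_0\bullet\phi_0$, and $\psi_0L(\iota_J)\phi_0=\iota_J$.

A *nonunital* bilax structure omits $\phi_0$ and (B4).

If $L$ takes values in $\mathbf M$, this is exactly the definition in [AM, Ch. 6] and [Ba, §8.1]. Indeed, pairings are then maps out of tensor products, and $\psi$ factors uniquely through $LA\circ LB$ by Lemma 2.1. Identities can be tested on flat modules, where $F\circ G$ and $F\circ(G\circ H)$ are ordinary composites. Finally, $(\phi\circ\phi)\zeta$ and $(\phi_0\circ\phi_0)\Delta_I$ classify $\phi\bullet\phi$ and $\phi_0\bullet\phi_0$ by (2.3).

**Lemma 3.2.** *Suppose that $LA$ is a monoid, naturally in $A$, and that $\psi,\psi_0$ are natural monoid maps satisfying (B2). Then $\phi=m(Li_1,Li_2)$ and $\phi_0=e$ complete them to a bilax structure. With semigroups in place of monoids, one obtains a nonunital bilax structure.*

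*Proof.* Both sides of (B1) map three elements into $L(A\sqcup B\sqcup C)$ and multiply them. For (B3), use in turn that $L(\zeta)$ is multiplicative, that $\psi$ is multiplicative and natural, and (2.3):
$$\begin{aligned}
\psi L(\zeta)\phi&=\psi\,m\bigl(L(i_1\circ i_1),L(i_2\circ i_2)\bigr)\\
&=(m\bullet m)\bigl((Li_1\bullet Li_1)\psi,\ (Li_2\bullet Li_2)\psi\bigr)\\
&=(\phi\bullet\phi)(\psi,\psi).
\end{aligned}$$
Since $L(\mu_J)\phi=m$, the second identity in (B3) says that $\psi_0$ is multiplicative. Axiom (B4) holds because $e$ is a unit and is preserved by $\psi$, by $\psi_0$ and by every $L(f)$. ∎

## 4. Primitives and indecomposables

It remains to produce the multiplications and the maps $\psi$ required by Lemma 3.2.

### 4.1. Indecomposables

For a module $M$, let $k\oplus M$ be the square-zero extension. For any left exact functor $A\colon\mathrm{Alg}_k\to\mathrm{Alg}_k$, put
$$TA(M)=\ker\bigl(A(k\oplus M)\to A(k)\bigr).$$
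This is an ideal in a $k$-algebra, hence a $k$-module. If $O$ is an augmented algebra with augmentation ideal $O_+$, then augmented maps $O\to k\oplus M$ are linear maps $O_+/O_+^2\to M$. Thus $TA=\overline{\mathcal Q}A$ for $A\in\mathbf A$, the augmentation being the zero of $A$.

Call a linear map $f\colon M\to R$ into an algebra *square-zero* if $f(M)f(M)=0$. It then extends to an algebra map $k\oplus M\to R$, which induces a linear map
$$f^A\colon TA(M)\to A(R).$$
This construction is natural in $A$. It satisfies $0^A=0$ and $(hfu)^A=A(h)\,f^A\,TA(u)$ for algebra maps $h$ and linear maps $u$. For square-zero maps $f\colon M\to R$ and $g\colon N\to R$, let $f\cdot g\colon M\otimes N\to R$ be their product, which is again square-zero.

**Lemma 4.1.** *If a square-zero map $f$ is an isomorphism onto the kernel of an algebra map $h\colon R\to R'$, then $f^A$ is an isomorphism onto $\ker A(h)$.*

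*Proof.* We have $k\oplus M=k\times_{R'}R$. Apply $A$ and take the fibre over $0\in A(k)$. ∎

**Lemma 4.2.** *The functor $TA$ is a semigroup, naturally in $A$. Its product $*$ satisfies*
$$f^A(x)\,g^A(y)=(f\cdot g)^A(x*y)\tag{4.3}$$
*for all square-zero maps $f,g$ to the same algebra. In particular, $f^A$ is square-zero.*

*Proof.* Let $i,j$ be the inclusions of $M,N$ in $R=(k\oplus M)\otimes(k\oplus N)$. Then $i\cdot j$ identifies $M\otimes N$ with the kernel of $R\to(k\oplus M)\times(k\oplus N)$. Under this map, $i^A(x)j^A(y)$ goes to $(x\cdot0,\,0\cdot y)=0$. By Lemma 4.1 it equals $(i\cdot j)^A(x*y)$ for a unique $x*y\in TA(M\otimes N)$. Uniqueness gives bilinearity and naturality.

Applying the algebra map out of $R$ that extends $f$ and $g$ gives (4.3). The last assertion follows from $f\cdot f=0$.

For associativity, take the three inclusions $i,j,l$ into a tensor product of three square-zero extensions. The map $(i\cdot j\cdot l)^A$ is injective by Lemma 4.1. By (4.3), it sends both $(x*y)*z$ and $x*(y*z)$ to $i^A(x)j^A(y)l^A(z)$. ∎

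**Lemma 4.4 (chain rule).** *For left exact $A,B$ there is a natural isomorphism of semigroups $\chi\colon TA\,TB\to T(AB)$ with $f^{AB}\chi=(f^B)^A$ for all square-zero $f$. It satisfies $\chi(\chi\bullet1)=\chi(1\bullet\chi)$. Moreover, $TJ=J$ as a semigroup, and $\chi$ is the identity if $A$ or $B$ is $J$.*

*Proof.* Let $i\colon M\to k\oplus M$ be the inclusion. The square-zero map $i^B$ identifies $TB(M)$ with the kernel of $B(k\oplus M)\to B(k)$. By Lemma 4.1, $(i^B)^A$ is therefore an isomorphism $\chi$ onto $T(AB)(M)$. The formula for general $f$ follows by applying $k\oplus M\to R$.

Both isomorphisms $TA\,TB\,TC\to T(ABC)$ are given by $((i^C)^B)^A$, so they agree. The assertions about $J$ follow from $f^J=f$.

For multiplicativity, take $i,j$ as in the proof of Lemma 4.2, and let $m_B$ be the product of $TB$. Apply (4.3) to $AB$, then to $A$, then to $B$:
$$\begin{aligned}
(i\cdot j)^{AB}(\chi x*\chi y)&=(i^B)^A(x)\,(j^B)^A(y)\\
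&=(i^B\cdot j^B)^A(x*y)\\
&=\bigl((i\cdot j)^Bm_B\bigr)^A(x*y)\\
&=(i\cdot j)^{AB}\,\chi\bigl(TA(m_B)(x*y)\bigr).
\end{aligned}$$
The map $(i\cdot j)^{AB}$ is injective, and $TA(m_B)(x*y)$ is the product in $TA\,TB$. ∎

*Proof of Theorem 1.2(2).* Put $\psi=\chi^{-1}T(c)$ and $\psi_0=1$. These are semigroup maps, and they satisfy (B2) by Lemma 4.4 and (2.5). Apply Lemma 3.2. ∎

### 4.2. Primitives

Let $A\in\mathbf A$, and let $O=\{O_i\}$ represent $A_q$, with each $O_i$ flat. The primitives are the pro-module
$$PO=\ker(d\colon O\to O\otimes O),\qquad d=\Delta_+-i_1-i_2,$$
where $\Delta_+$ is the coaddition. By definition, $PO$ represents $(\mathcal PA)_q$.

A map of pro-modules can be reindexed to be levelwise, and its kernel is then computed levelwise [ArM, Appendix]. Since $k$ is Prüfer, $PO$ is therefore pro-flat. Restriction to $PO$ gives a natural additive map $\eta=\eta_A\colon A(R)\to\mathcal PA(R)$, where on the right the algebra $R$ is regarded as a module.

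**Lemma 4.5.** *There is a unique natural $k$-module structure on $\mathcal PA$ making $\eta$ linear. If $H$ is a left exact endofunctor of $\mathrm{Mod}_k$ and $A_1,\dots,A_n\in\mathbf A$, then every natural linear map*
$$A_1(R_1)\otimes\dots\otimes A_n(R_n)\to H(R_1\otimes\dots\otimes R_n)$$
*equals $b\,\eta^{\otimes n}$ for a unique pairing $b\colon(\mathcal PA_1,\dots,\mathcal PA_n)\to H$.*

*Proof.* Let $K$ be a left exact functor from modules to abelian groups. Extend it to pro-modules by taking limits; the extension preserves levelwise kernels. By Yoneda, natural maps $A_q(R)\to K(R)$ correspond to elements $h\in K(O)$. Such a map is additive exactly when $K(d)h=0$, that is, when
$$h\in K(PO)=\operatorname{Nat}((\mathcal PA)_q,K).$$
So additive maps factor uniquely through $\eta$.

Factoring the maps $x\mapsto\eta(x\lambda)$, for homogeneous $\lambda\in k$, defines the action of $k$. Uniqueness gives the module axioms, and shows that linear maps have linear factorizations. This proves the case $n=1$. The case $n=0$ is tautological.

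In general, Lemma 2.1 lets us take all variables flat. Fix all of them but one. The map becomes a natural linear map
$$A_j(R)\to\underline{\operatorname{Hom}}\bigl(V,H(R\otimes N)\bigr),$$
where $\underline{\operatorname{Hom}}$ is the graded Hom, $V$ is the tensor product of the other source factors, and $N$ is that of the other variables. As $N$ is flat, the target is a left exact functor of the module $R$. Hence the map factors uniquely through $\mathcal PA_j$. By uniqueness, the factorization is natural in the fixed variables. Repeat this for $j=1,\dots,n$. ∎

*Proof of Theorem 1.2(1).* Because $\otimes$ is the coproduct of algebras, there are canonical algebra maps
$$\pi_A\colon A(R_1)\otimes\dots\otimes A(R_n)\to A(R_1\otimes\dots\otimes R_n)\qquad(n\ge0).$$
They are natural in $A$, compatible with substitution, and satisfy $\pi_{AB}=A(\pi_B)\pi_A$ and $\pi_J=1$. Use Lemma 4.5 to define $n$-fold pairings $m_A$ on $\mathcal PA$, and maps $\psi,\psi_0$, by
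$$m_A\,\eta_A^{\otimes n}=\eta_A\pi_A,\qquad\psi\,\eta_{A\circ B}=\mathcal PA(\eta_B)\,\eta_A\,c,\qquad\psi_0\,\eta_J=1.$$
Composites of left exact functors are left exact. By Lemmas 4.5 and 2.1, each required identity can thus be checked on flat algebras, after composing with $\eta$ in every variable.

The $m_A$ inherit naturality and compatibility with substitution from the $\pi_A$. So the cases $n=2$ and $n=0$ make $\mathcal PA$ a monoid, naturally in $A$. The map $\psi_0$ is a monoid map because $\pi_J=1$. For $\psi$, we have on flat algebras
$$\begin{aligned}
\psi\,m_{A\circ B}\,\eta^{\otimes n}&=\mathcal PA(\eta_B)\,\eta_A\,A(\pi_B)\,\pi_A\\
&=\mathcal PA(\eta_B\pi_B)\,m_A\,\eta_A^{\otimes n}\\
&=\mathcal PA(m_B)\,\mathcal PA(\eta_B^{\otimes n})\,m_A\,\eta_A^{\otimes n}\\
&=(m_A\bullet m_B)\,(\psi\eta)^{\otimes n}.
\end{aligned}$$
Taking $n=2$ and $n=0$ shows that $\psi$ is a monoid map.

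After composing with $\eta$, both sides of the first identity in (B2) become
$$\mathcal PA\,\mathcal PB(\eta_C)\;\mathcal PA(\eta_B)\;\eta_A$$
preceded by one side of (2.5). They therefore agree. The other two identities in (B2) reduce to $\psi_0\eta_J=1$. Apply Lemma 3.2. ∎

**Corollary 4.6.** *If $A$ is a formal plethory, then $\mathcal PA$ is a bimonoid in $\mathbf M$. If $\overline{\mathcal Q}A$ is flat, then it is a nonunital bimonoid in $\mathbf M$, whether or not $(*)$ holds.*

*Proof.* Let $\Delta,\epsilon$ be the comonoid structure of $A$, and let $L$ be either functor. The maps $\psi L(\Delta)$ and $\psi_0L(\epsilon)$ form a comonoid structure by (B2). They are maps of monoids for $\mathcal P$, and of semigroups for $\overline{\mathcal Q}$. ∎

## 5. Units and torsion

This section determines what survives on passing from $\overline{\mathcal Q}$ to $\mathcal Q$. Over a Prüfer domain, flat and torsion-free modules coincide, since a torsion-free module embeds in a module over the graded fraction field. Hence $\mathcal QA$ is the flat formal bimodule that agrees with $TA$ on flat modules.

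*Proof of Theorem 1.2(3).* Let $F$ be a formal bimodule and $M$ a flat module. An integer that is nonzero in $k$ acts injectively on $M$, and so on $F(M)$ by left exactness. By $(*)$, $F(M)$ is torsion-free. Thus every formal bimodule preserves flatness.

It follows that composites of functors $\mathcal QA$ agree on flat modules with the corresponding composites of the $TA$. By Lemma 2.1, all the maps and identities of §4.1 pass to $\mathcal Q$. For flat $M$ the algebra $k\oplus M$ is flat, so $T(c)$ is invertible at $M$. Therefore $\psi\colon\mathcal Q(A\circ B)\to\mathcal QA\circ\mathcal QB$ is an isomorphism.

The tensor product of $\mathbf M$ is biadditive, so $I\oplus\mathcal QA$ is the monoid obtained by freely adjoining a unit to $\mathcal QA$. The maps $\psi,\psi_0$ extend uniquely to monoid maps for the functor $I\oplus\mathcal Q$. The two sides of each identity in (B2) are then monoid maps that agree on $\mathcal Q$, so they are equal. Apply Lemma 3.2. ∎

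*Proof of Theorem 1.3.* (1) For a set $S$, let $\underline S=\operatorname{colim}\mathrm{Alg}_k(k^{S'},-)$, where $S'$ runs through the finite subsets of $S$. This construction preserves finite products, so the functors $\underline{k_q}$ form an object of $\mathbf A$. Maps $\underline S\to A_q$ correspond to maps $S\to A(k)_q$, because $A$ preserves finite products. Morphisms from our object to $A$ are therefore $k$-algebra maps $k\to A(k)$, and it is the initial object $I$.

The augmentation ideals of the $k^{S'}$ are idempotent, so $\overline{\mathcal Q}I=\mathcal QI=0$. This forces $\phi_0=0$. But then $\phi(\phi_0,1)=1$ fails on $\overline{\mathcal Q}J=\mathcal QJ=J\ne0$.

(2) The domain $k$ is concentrated in even degrees. For $q$ even and $S\subseteq k_q$ finite, put $p_S(x)=\prod_{s\in S}(x-s)$, with $x$ in degree $q$. Define
$$A(R)_q=\{r\in R_q\mid p_S(r)=0\text{ for some }S\},$$
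and let $A(R)_q=0$ for odd $q$. The even components are represented by the systems $\{k[x]/(p_S)\}$, whose terms are free modules.

Since $k$ is a domain, $k[x]/(p_S)$ embeds in $k^S$. Hence $k[x]/(p_S)\otimes k[y]/(p_{S'})$ embeds in $k^{S\times S'}$. There $p_{SS'}(xy)=0$, and also $p_{S+S'}(x+y)=0$ when the degrees agree. So $A(R)$, which contains the image of $k$, is a subalgebra of $R$. We obtain $A\in\mathbf A$ with an inclusion $\alpha\colon A\to J$.

If $m\in M\subseteq k\oplus M$ satisfies $p_S(m)=0$, then $0\in S$, and $m$ is killed by the product of the nonzero elements of $S$. Thus $TA$ vanishes on flat modules, and $\mathcal QA=0$.

Now let $\Lambda$ be the prime ring of $k$, and suppose that $0\ne s\in k_q$ divides no nonzero element of $\Lambda$. Then
$$l=(k/s)\otimes_\Lambda\operatorname{Frac}\Lambda$$
is a nonzero $k$-algebra, flat over $\Lambda$. Put $B(R)=l\otimes_\Lambda R$, with $k$ acting through $l$. Each component of $B$ is a filtered colimit of finite products of components of $J$, so $B\in\mathbf A$.

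Every element of degree $q$ in $TB(M)=l\otimes_\Lambda M$ is a root of $x(x-s)$ in $B(k\oplus M)$. Hence $T(AB)(M)_q\to TB(M)_q$ is onto. Its target is nonzero when $M$ is free on a generator of degree $q$. So
$$\mathcal Q(\alpha\circ1)\colon\mathcal Q(A\circ B)\to\mathcal QB$$
is nonzero. For any oplax structure, however, naturality and the counit axiom would factor this map through $\mathcal QA\circ\mathcal QB=0$. ∎

## Appendix A. Existence of the products

We use the reflection theorem of Adámek and Rosický [AR]: *a full subcategory of a locally presentable category that is closed under limits and filtered colimits is reflective.*

Given finitely many formal functors, choose an infinite cardinal $\kappa\ge|k|$ bounding the cardinalities of all their representing objects $O_i$. Let $\mathcal C_\kappa$ be the category of flat objects of cardinality at most $\kappa$. It is essentially small and closed under finite coproducts and tensor products. Since $k$ is Prüfer, it is also closed under finite limits.

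Let $Z\colon\mathcal C_\kappa\to\mathcal C$ be left exact. The category of elements of $Z_q$ is cofiltered, so $Z_q$ is a filtered colimit of representables. The same colimit extends $Z_q$ to $\mathcal C$. By the argument of Lemma 2.1, the algebraic operations extend as well. This gives a flat formal functor $Z^e$ with
$$\operatorname{Nat}(Z^e,H)=\operatorname{Nat}(Z,H|_{\mathcal C_\kappa})$$
for every endofunctor $H$ of $\mathcal C$.

The left exact functors are closed under limits and filtered colimits in the locally presentable category $\operatorname{Fun}(\mathcal C_\kappa,\mathcal C)$. So we can reflect an arbitrary functor $D$ in that category and then extend it. The result is a flat formal functor $\hat D$ with
$$\operatorname{Nat}(\hat D,H)=\operatorname{Nat}(D,H|_{\mathcal C_\kappa})\qquad\text{for all left exact }H.\tag{A.1}$$

*Proof of Proposition 2.4.* (1) Put $X\circ Y=(XY|_{\mathcal C_\kappa})^e$. The functors $X$, $Y$ and $X\circ Y$ preserve monomorphisms. They also preserve $\kappa^+$-directed unions, since a map from an object of cardinality at most $\kappa$ lands in one term of such a union. So $XY$ preserves these unions too. A flat object is the $\kappa^+$-directed union of its subobjects in $\mathcal C_\kappa$, and hence $c$ is invertible on it.

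(2) Apply (A.1) to $D(R)=A(R)\otimes B(R)$ and to $D(R)=k$.

(3) Apply (A.1) to the Day convolution
$$D(M)=\operatorname*{colim}_{M_1\otimes\dots\otimes M_n\to M}F_1M_1\otimes\dots\otimes F_nM_n\qquad(M_j\in\mathcal C_\kappa).$$
Maps out of $D$ are pairings defined on $\mathcal C_\kappa$, and these extend uniquely as in Lemma 2.1. So $\hat D$ represents pairings.

If $H$ is left exact and $N$ is flat, then $\underline{\operatorname{Hom}}(V,H(-\otimes N))$ is left exact. Fixing variables as in the proof of Lemma 4.5 therefore identifies pairings
$$(F_1\otimes\dots\otimes F_n,G_1,\dots,G_r)\to H$$
with pairings $(F_1,\dots,F_n,G_1,\dots,G_r)\to H$, for all $G_j\in\mathbf M$. Thus all bracketings and orderings of a tensor product, with or without units, represent the same functor. This supplies coherent associativity, unit and symmetry isomorphisms. ∎

## References

[AR] J. Adámek and J. Rosický, *Reflections in locally presentable categories*, Arch. Math. (Brno) 25 (1989), 89–94.

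[AM] M. Aguiar and S. Mahajan, *Monoidal functors, species and Hopf algebras*, CRM Monograph Series 29, Amer. Math. Soc., 2010.

[ArM] M. Artin and B. Mazur, *Etale homotopy*, Lecture Notes in Math. 100, Springer, 1969.

[Ba] T. Bauer, *Formal plethories*, Adv. Math. 254 (2014), 497–569. Numbering follows arXiv:1107.5745, version dated December 21, 2013.

[BW] J. Borger and B. Wieland, *Plethystic algebra*, Adv. Math. 194 (2005), 246–283.

[D1] B. Day, *On closed categories of functors*, in Lecture Notes in Math. 137, Springer, 1970, 1–38.

[D2] B. Day, *A reflection theorem for closed categories*, J. Pure Appl. Algebra 2 (1972), 1–11.

[DG] M. Demazure and P. Gabriel, *Groupes algébriques I*, Masson and North-Holland, 1970.

[GL] R. Garner and I. López Franco, *Commutativity*, J. Pure Appl. Algebra 220 (2016); arXiv:1507.08710.

[MW] W. Mycroft and S. Whitehouse, *The plethory of operations in complex topological K-theory*, Ann. K-Theory 6 (2021); arXiv:2001.01608.

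[SW] A. Stacey and S. Whitehouse, *The hunting of the Hopf ring*, Homology Homotopy Appl. 11 (2009); arXiv:0711.3722.

[TW] D. O. Tall and G. C. Wraith, *Representable functors and operations on rings*, Proc. London Math. Soc. (3) 20 (1970), 619–643.
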